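\documentclass[11pt,twoside,leqno]{amsart}
\usepackage{amssymb,amsmath,times}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Frames on vertical jets by secants and Taylor polynomials]
{Low pole order frames on vertical jets\\ by secants and Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Merker's theorem says that the tangent bundle of the space of vertical
$n$-jets of the universal hypersurface
$\mathcal{X}\subset\P^{n+1}\times\P^N$, twisted by
$\OO_{\P^{n+1}}(n^2+2n)\otimes\OO_{\P^N}(1)$, is generated by global
sections at every jet with nonzero first derivative. Darondeau lowered
the pole order to $5k-2$, for jets of any order $k$. We give a short
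proof in which every vector field is written in closed form. The fields
that move only the hypersurface come from differentiating the slope of a
secant. The fields that move the jet come from truncating a Taylor
expansion. The proof yields the pole order $2k-1$ for $k\geq 2$, with no
twist on $\P^N$.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}[t]{10cm}
{\scriptsize
\centerline{\bf Table of contents}
\smallskip
{\bf 1.~Introduction \dotfill \pageref{S1}.}

{\bf 2.~Vertical jets and their tangent vectors \dotfill \pageref{S2}.}

{\bf 3.~First package: moving the coefficients \dotfill \pageref{S3}.}

{\bf 4.~Second package: moving the jet \dotfill \pageref{S4}.}

}
\end{minipage}
\end{center}

\section*{\S1.~Introduction}
\label{S1}

Kobayashi conjectured that a generic hypersurface $X\subset\P^{n+1}$ of
large degree $d$ contains no nonconstant entire curve. Siu's
approach~\cite{siu2004} to this question has two steps. One first finds an
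algebraic differential equation, vanishing on an ample divisor, which all
entire curves in $X$ must satisfy. One then lets $X$ vary, and
differentiates the equation along meromorphic vector fields on the space
of {\sl vertical $k$-jets} of the universal hypersurface. Each
differentiation uses up as much vanishing as the field has poles, so one
needs frames of low pole order.

The idea of such frames goes back to Clemens~\cite{cle1986},
Ein~\cite{ein1988} and Voisin~\cite{voi1996}. For $k=n$ their existence
was announced in~\cite{siu2004}. P\u{a}un~\cite{pau2008} obtained the pole
order $7$ for $n=2$, and Rousseau~\cite{rou2007} the pole order $12$ for
$n=3$. Merker~\cite{mer2009} treated every $n$. His main theorem gives the
pole order $n^2+2n$ outside the set $\widetilde{\Sigma}$ of jets with zero
first derivative; this is the form used in~\cite{dmr2010}. His second
theorem gives $\frac{n^2+5n}{2}$ outside a larger Wronskian locus
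$\Sigma$. The construction rests on a determinantal identity, on a family
of combinatorial identities, and on linear systems solved by Cramer's
rule.

Darondeau~\cite{dar2016} reached the pole order $5k-2$ for all $k$, and
clarified the generation at the points of
$\Sigma\setminus\widetilde{\Sigma}$. He works with new jet coordinates,
related to the usual ones by Bell polynomials, with an adjoint action, and
with auxiliary ``building-block'' vector fields. His theorem also covers
complete intersections and logarithmic jets, which we do not consider. For
$2$-jets of surfaces, Cui, Hou, Liu and Xie~\cite{chlx2026} recently
constructed fields of pole order $3$; {\em see} also~\cite{hwx2026}.

Here we prove both of Merker's theorems from scratch, with the pole order
$\max(2k-1,k+1)$ and with no twist on the parameter space. Two
observations suffice.

\begin{itemize}
\item[$\bullet$]
To find polynomials vanishing on a jet of curve, differentiate the slope
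of the line joining a point of the curve to a variable point. The slope is
a ratio of two linear forms in the homogeneous coordinates of the curve,
so the quotient rule gives the pole order at once.

\item[$\bullet$]
When a jet is moved by a polynomial vector field $\xi$, the equation $f$
of the hypersurface must change by $-\xi f$. The degree of $\xi f$ may
exceed $d$, but a Taylor truncation brings it back to $d$ without changing
its value on the jet.
\end{itemize}

\subsection*{Sources of the ideas}
The division into two packages is the one
of~\cite{pau2008,rou2007,mer2009}, and so are the fields attached to the
polynomials $w^\alpha(w-z)^\beta$ in~\S3. Multiplying by a linear form in
the coefficients, which removes the twist on the parameter space, is done
for $k=0$ in~\cite[Lemma~1.7 of the arXiv version]{siu2015}. Jets are
moved by prolonged polynomial vector fields in the work of
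Mourougane~\cite{mou2012} and in~\cite{dar2016}. For $k=2$, the degree is
corrected by Taylor differences in~\cite{chlx2026,hwx2026}, and~\S4 may be
seen as a version of that step for all $k$. We have not seen the secant
polynomials of~\S3 elsewhere. No result of these papers is used below.

\section*{\S2.~Vertical jets and their tangent vectors}
\label{S2}

\subsection*{Coordinates}
Fix integers $n\geq 1$ and $1\leq k\leq d$. Set $R:=\C[t]/(t^{k+1})$, and
write $[t^r]h$ for the coefficient of $t^r$ in a series $h$. Let $J$ be
the manifold of $k$-jets of germs $(\C,0)\to\P^{n+1}$. A point of $J$ is a
tuple
\[
Z(t)=\big(Z_0(t),\dots,Z_{n+1}(t)\big)\in R^{n+2},\qquad Z(0)\neq 0,
\]
up to a unit of $R$. On the chart $J_\nu:=\{Z_\nu(0)\neq 0\}$ we take
$Z_\nu(t)=1$, and the coefficients of the other $Z_i(t)$ are coordinates.
On $J_0$ we write
\[
z_i(t):=Z_i(t)/Z_0(t)\quad(1\leq i\leq n+1),
\qquad z:=z(0),\qquad z':=z'(0).
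\]

Let $P_e$ be the space of polynomials of degree $\leq e$ in auxiliary
variables $w=(w_1,\dots,w_{n+1})$, identified with the space of forms of
degree $e$ on $\P^{n+1}$. Hypersurfaces of degree $d$ are parametrized by
$\P^N:=\P(P_d)$, where $N=\binom{n+1+d}{d}-1$. We denote by $\OO(c,c')$
the pullback of $\OO_{\P^{n+1}}(c)\otimes\OO_{\P^N}(c')$ to $J\times\P^N$.

\subsection*{Equations of vertical jets}
The space $\JJ:=J_{\sf vert}^k(\mathcal{X})\subset J\times\P^N$ of
vertical jets of the universal hypersurface $\mathcal{X}$ consists of the
pairs formed by a jet and a hypersurface containing it. Over $J_0$ it is
defined by the $k+1$ coefficients of the equation
\begin{equation}
\label{vert}
f\big(z(t)\big)=0\quad\text{in } R,
\end{equation}
where $[f]\in\P^N$, and likewise over the other charts. Let
$\widetilde{\Sigma}\subset\JJ$ be the set where the first derivative of
the jet is zero.\footnote{\,In~\cite{mer2009}, $\widetilde{\Sigma}$ is
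introduced as the closure of its trace on one standard affine chart. This
is the same set: its components are stable under the connected group
${\sf GL}_{n+2}(\C)$, so they all meet the chart. Note also
that~\cite{mer2009} writes the number $N+1$ of coefficients in place of
$N$, both for the parameter space and in the dimension formula.} The
tangent sheaf $T_\JJ$ is the sheaf of derivations of $\OO_\JJ$.

\subsection*{Generation by global sections}

\begin{theorem}
Let $n\geq 1$ and $1\leq k\leq d$, and set $c_k:=\max(2k-1,\,k+1)$.
\begin{itemize}
\item[$\bullet$]
$\JJ\setminus\widetilde{\Sigma}$ is smooth of pure codimension $k+1$ in
$J\times\P^N$, that is, of pure dimension $N+n(k+1)$.

\item[$\bullet$]
For all $c\geq c_k$ and $c'\geq 0$, the sections of
$T_\JJ\otimes\OO(c,c')$ defined on the whole of $\JJ$ generate this sheaf
at every point of $\JJ\setminus\widetilde{\Sigma}$.
\end{itemize}
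\end{theorem}

Take $k=n<d$. Since
\[
c_n\leq 2n\leq\tfrac{n^2+5n}{2}\leq n^2+2n,
\]
the choice $(c,c')=(n^2+2n,1)$ is the main theorem of~\cite{mer2009}. The
choice $(c,c')=\big(\frac{n^2+5n}{2},1\big)$ gives the second theorem of
that paper, because its Wronskian locus $\Sigma$ contains
$\widetilde{\Sigma}$.

\subsection*{Normalized jets and smoothness}
Call a jet {\sl normalized} if it lies in $J_0$ and satisfies $z=0$,
$z'=(1,0,\dots,0)$. The group ${\sf GL}_{n+2}(\C)$ acts on $\JJ$ and on
the sections of $T_\JJ\otimes\OO(c,c')$, and it carries any jet with
nonzero first derivative to a normalized one. So we need only prove the
theorem at points whose jet is normalized. We may also assume
$(c,c')=(c_k,0)$, since $\OO(a,b)$ is globally generated for $a,b\geq 0$.

A tangent vector to $J_0\times P_d$ is a pair
$\big(\dot z(t),\dot f\big)\in R^{n+1}\times P_d$. It annihilates the
equations~\eqref{vert} if and only if
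\begin{equation}
\label{tangent}
\dot f\big(z(t)\big)
+\sum_{i=1}^{n+1}\dot z_i(t)\,\frac{\partial f}{\partial w_i}\big(z(t)\big)
=0\quad\text{in } R.
\end{equation}
At a normalized jet we have $z_1(t)=t+\cdots$, so that
\begin{equation}
\label{basis}
1,\ z_1(t),\ \dots,\ z_1(t)^k\quad\text{is a basis of } R.
\end{equation}
As $d\geq k$, the map $\dot f\mapsto\dot f(z(t))$ therefore sends $P_d$
onto $R$, and the $k+1$ equations~\eqref{vert} have independent
differentials. This proves the first assertion of the theorem. It also
shows that the tangent space of $\JJ$ at such a point is the space of
solutions of~\eqref{tangent}, modulo the line spanned by $(0,f)$.

\subsection*{Pole orders}
A function or vector field which is holomorphic over $J_0$ has {\sl pole
order} $\leq c$ if, over each chart $J_\nu$, its product with $Z_0(0)^c$
extends holomorphically. For a polynomial in $w$ depending on the jet,
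this refers to its coefficients. Thus a polynomial of degree $\leq c$ in
$z$ has pole order $\leq c$. Our only other tool is the quotient rule,
applied $r$ times: for $e\geq 0$ and series $A$, $B$,
\begin{equation}
\label{quotient}
B(0)^{e+r}\,[t^r]\frac{A(t)}{B(t)^e}
\quad\text{is a polynomial in the coefficients of $A$ and $B$.}
\end{equation}

\begin{lemma}
\label{sections}
Let $\big(\dot z(t),\dot f\big)$ be a vector field on $J_0\times P_d$ of
pole order $\leq c$ which satisfies~\eqref{tangent} identically. Suppose
that $\dot z(t)$ is independent of $f$ and that $\dot f$ is linear in $f$.
Then its product with $Z_0^c$ defines a global section of
$T_\JJ\otimes\OO(c,0)$.
\end{lemma}

\begin{proof}
The field is invariant under the rescaling of $f$, so the product descends
to a holomorphic section of $T_{J\times\P^N}\otimes\OO(c,0)$.
By~\eqref{tangent}, this section preserves the ideal of $\JJ$ over $J_0$.
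The projection $\JJ\to\P^{n+1}$ is locally trivial, being equivariant
under ${\sf GL}_{n+2}(\C)$. Hence $Z_0(0)$ is not a zero divisor on $\JJ$,
and the ideal is preserved everywhere.
\end{proof}

\subsection*{Organization}
In~\S3 we span the solutions of~\eqref{tangent} with $\dot z(t)=0$.
In~\S4 we obtain every value of $\dot z(t)$, and conclude.

\section*{\S3.~First package: moving the coefficients}
\label{S3}

\subsection*{Secant polynomials}
For a jet in $J_0$, and for $2\leq j\leq n+1$ and $1\leq r\leq k$, we
expand the slope of the line from $z(s)$ to $w$ in powers of $s$, and set
\begin{equation}
\label{secant}
\boxed{\,
g_{j,r}(w):=(w_1-z_1)^{r+1}\,[s^r]\,\frac{w_j-z_j(s)}{w_1-z_1(s)}\,.}
\end{equation}
For instance, the $g_{j,1}=z_1'(w_j-z_j)-z_j'(w_1-z_1)$ are equations of
the tangent line.

\begin{lemma}
\label{secants}
Each $g_{j,r}$ is a polynomial in $w$ and in the coordinates of $J_0$, of
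degree $\leq r$ in $w$. Moreover:
\begin{itemize}
\item[{\rm (a)}] at a normalized jet,
$g_{j,r}=w_j+(\text{terms of degree}\geq 2)$;
\item[{\rm (b)}] at every jet, $g_{j,r}\big(z(t)\big)$ is divisible by
$t^{r+1}$;
\item[{\rm (c)}] $g_{j,r}$ has pole order $\leq r+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the denominator as $(w_1-z_1)-(z_1(s)-z_1)$. The geometric series
gives
\[
g_{j,r}=\sum_{l=0}^r\,(w_1-z_1)^{r-l}\;
[s^r]\Big(\big(w_j-z_j(s)\big)\big(z_1(s)-z_1\big)^l\Big).
\]
Every term is a polynomial of degree $\leq r$ in $w$; for $l=0$, note that
$[s^r]w_j=0$.

(a) At a normalized jet, $z_1(s)=s+O(s^2)$ and $z_j(s)=O(s^2)$. So the
term $l=r$ is $w_j$, the term $l=r-1$ is a multiple of $w_1w_j$, and the
other terms are multiples of $w_1^2$.

(b) Regard $z(t)$ as a polynomial curve. By continuity we may assume
$z_1'\neq 0$. The slope
\[
\sigma(t,s):=\frac{z_j(t)-z_j(s)}{z_1(t)-z_1(s)}
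\]
is then holomorphic near $(0,0)$: once $t-s$ is cancelled, the denominator
equals $z_1'$ at that point. Hence, for small $t\neq 0$,
\[
g_{j,r}\big(z(t)\big)
=\big(z_1(t)-z_1\big)^{r+1}\,[s^r]\,\sigma(t,s)=O(t^{r+1}).
\]

(c) In homogeneous coordinates, \eqref{secant} reads
\[
Z_0(0)^{r+1}\,g_{j,r}
=\big(w_1Z_0(0)-Z_1(0)\big)^{r+1}\,
[s^r]\,\frac{w_jZ_0(s)-Z_j(s)}{w_1Z_0(s)-Z_1(s)}.
\]
The right side is a polynomial, by~\eqref{quotient} with $e=1$.
\end{proof}

\subsection*{Spanning the coefficient directions}
Consider the following polynomials, where $\alpha$ and $\beta$ are
multiindices:
\begin{equation}
\label{list}
\begin{aligned}
&(w-z)^\beta\,g_{j,r}(w), &\qquad& |\beta|=k-r,\\
&w^\alpha\,(w-z)^\beta, && |\beta|=k+1,\quad |\alpha|\leq d-k-1.
\end{aligned}
\end{equation}
Each factor $w_i-z_i$ has pole order $\leq 1$, and becomes divisible by
$t$ at $w=z(t)$. By Lemma~\ref{secants}, every $g$ in this list thus lies
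in $P_d$, has pole order $\leq k+1$, and satisfies $g(z(t))=0$ in $R$. For
any linear form $\lambda$ on $P_d$, Lemma~\ref{sections} therefore applies
with $c=k+1$ to the field
\[
{\sf T}_{\lambda,g}:=\big(0,\ \lambda(f)\,g\big).
\]

\begin{proposition}
\label{span}
At a normalized jet, the polynomials~\eqref{list} span the space of all
$g\in P_d$ such that $g(z(t))=0$ in $R$.
\end{proposition}

\begin{proof}
Let $g\neq 0$ be in this space, and let $h$ be its homogeneous part of
lowest degree $e$. We argue by descending induction on $e$. If $e>k$,
every monomial of $g$ appears in the second line of~\eqref{list}, since
$z=0$.

If $e\leq k$, then $0=[t^e]\,g(z(t))=h(1,0,\dots,0)$, so $w_1^e$ does not
occur in $h$. Each monomial of $h$ can thus be written $w^\beta w_j$, with
$j\geq 2$ and $|\beta|=e-1$. By Lemma~\ref{secants}(a), this monomial is
the lowest part of $w^\beta g_{j,k+1-e}$, which appears in the first line
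of~\eqref{list}. Subtracting a combination of these polynomials from $g$
cancels $h$, and leaves either zero or an element of the same space with
larger $e$.
\end{proof}

\section*{\S4.~Second package: moving the jet}
\label{S4}

\subsection*{Taylor truncation}
For each monomial of degree $\leq d+k-1$, fix a factorization
$w^\alpha w^\beta$ with $|\alpha|\leq d-k$ and $|\beta|\leq 2k-1$. Replace
the factor $w^\beta$ by its Taylor polynomial of order $k$ at $z$:
\[
\Theta_z(w^\alpha w^\beta):=
w^\alpha\sum_{\mu\leq\beta,\ |\mu|\leq k}
\binom{\beta}{\mu}\,z^{\beta-\mu}\,(w-z)^\mu.
\]
This defines a linear map $\Theta_z\colon P_{d+k-1}\to P_d$, whose matrix
entries are polynomials of degree $\leq 2k-1$ in $z$. The discarded terms
vanish to order at least $k+1$ at $w=z$, so
\begin{equation}
\label{taylor}
(\Theta_zp)\big(z(t)\big)=p\big(z(t)\big)\quad\text{in } R,
\qquad\text{for all } p\in P_{d+k-1}.
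\end{equation}

\subsection*{Spanning the jet directions}
Let $\epsilon_1,\dots,\epsilon_{n+1}$ be the standard basis of $R^{n+1}$.
For $1\leq i\leq n+1$ and $0\leq l\leq k$, set
\[
\boxed{\,
{\sf T}_{i,l}:=\Big(z_1(t)^l\,\epsilon_i,\ \
-\Theta_z\Big(w_1^l\,\frac{\partial f}{\partial w_i}\Big)\Big).}
\]

\begin{proposition}
\label{lift}
The field ${\sf T}_{i,l}$ satisfies the hypotheses of
Lemma~\ref{sections} with $c=2k-1$.
\end{proposition}

\begin{proof}
Equation~\eqref{tangent} for ${\sf T}_{i,l}$ is just~\eqref{taylor} for
$p=w_1^l\,\partial f/\partial w_i\in P_{d+k-1}$. The second component is
linear in $f$ and has degree $\leq 2k-1$ in $z$, hence pole order
$\leq 2k-1$.

The first component is independent of $f$. In homogeneous coordinates it
is the variation
\[
\dot Z_i(t)=Z_0(t)\,z_1(t)^l
=\frac{Z_1(t)^l\,Z_0(t)^{k-l}}{Z_0(t)^{k-1}},
\qquad
\dot Z_m(t)=0\quad(m\neq i).
\]
On the chart $J_\nu$, where $Z_\nu(t)=1$, the coordinates
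$Z_m(t)/Z_\nu(t)$ vary by $\dot Z_m(t)-Z_m(t)\dot Z_\nu(t)$.
By~\eqref{quotient}, the coefficients of $t^0,\dots,t^k$ in these
variations have pole order $\leq(k-1)+k$.
\end{proof}

\subsection*{End of the proof of the theorem}
By Lemma~\ref{sections}, the fields ${\sf T}_{\lambda,g}$ and
${\sf T}_{i,l}$, multiplied by $Z_0^{c_k}$, are global sections of
$T_\JJ\otimes\OO(c_k,0)$. Take a point $(z(t),[f])$ of $\JJ$ with
normalized jet, and a solution $\big(\dot z(t),\dot f\big)$
of~\eqref{tangent} at this point.

By~\eqref{basis}, the first components $z_1(t)^l\epsilon_i$ of the
${\sf T}_{i,l}$ form a basis of $R^{n+1}$ over $\C$. After subtracting a
combination of the ${\sf T}_{i,l}$, we may thus assume $\dot z(t)=0$.
Then~\eqref{tangent} reads $\dot f(z(t))=0$. Choose $\lambda$ with
$\lambda(f)=1$. By Proposition~\ref{span}, $(0,\dot f)$ is a combination
of the ${\sf T}_{\lambda,g}$. So our sections span the tangent space of
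$\JJ$ at this point. \qed

\subsection*{Invariance under reparametrization}
The following complement is not needed for the theorem. In applications
such as~\cite{dmr2010}, one wants fields that are invariant under the
group ${\sf G}_k$ of reparametrizations $t\mapsto t+O(t^2)$. The $g_{j,r}$
with $r\geq 2$ are not invariant, but they can be replaced at the cost of
a higher pole order.

\begin{proposition}
For $c\geq 4k-1$ and $c'\geq 0$, the ${\sf G}_k$-invariant global sections
of $T_\JJ\otimes\OO(c,c')$ generate it at every point of
$\JJ\setminus\widetilde{\Sigma}$.
\end{proposition}

\begin{proof}
The action of ${\sf GL}_{n+2}(\C)$ commutes with ${\sf G}_k$, so the
reduction to normalized jets still applies. The first component of
${\sf T}_{i,l}$ is induced by the vector field
$w_1^l\,\partial/\partial w_i$ on the target, and is therefore invariant.
Apart from the $g_{j,r}$, all the other ingredients depend on the jet only
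through $z$.

Put ${\sf D}:=z_1'(t)^{-1}\frac{d}{dt}$, and replace $g_{j,r}$ by the
invariant polynomial
\[
\widetilde g_{j,r}(w):=(z_1')^{2r-1}
\Big(w_j-\sum_{l=0}^r\frac{({\sf D}^lz_j)(0)}{l!}\,(w_1-z_1)^l\Big).
\]
Its coefficients are built from the geometric jet coordinates
of~\cite{dar2016}. With $\Delta:=Z_0Z_1'-Z_1Z_0'$, we have
$z_1'=\Delta/Z_0^2$ and ${\sf D}=Z_0^2\Delta^{-1}\frac{d}{dt}$. Induction
on $l\geq 1$ gives
\[
{\sf D}^lz_j=Z_0^{l-1}\,Q_l\big/\Delta^{2l-1},
\]
where $Q_l$ is a polynomial in $Z$ and its derivatives of order $\leq l$.
Hence $Z_0(0)^{4r-1}\,\widetilde g_{j,r}$ is a polynomial in $w$ and in
the coefficients of $Z(t)$, of degree $\leq r$ in $w$.

Property (a) of Lemma~\ref{secants} holds for $\widetilde g_{j,r}$ because
$z_j(0)=({\sf D}z_j)(0)=0$ at a normalized jet. Property (b) is Taylor's
formula for $z_j$ as a function of $z_1$ when $z_1'\neq 0$, and follows by
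continuity otherwise. The proof of the theorem now applies unchanged, the
first line of~\eqref{list} having pole order $\leq(k-r)+4r-1\leq 4k-1$.
\end{proof}

Since $\frac{n^2+5n}{2}-(4n-1)=\frac{(n-1)(n-2)}{2}\geq 0$, both theorems
of~\cite{mer2009} are also recovered with invariant frames.

\end{document}
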